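\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HQ}{H^m_{\mathbb Q}}
\newcommand{\HO}{H^2_{\mathbb O}}

\begin{document}

\title[Best constants in Hardy--Sobolev--Maz'ya inequalities]{Best constants and extremals in the Hardy--Sobolev--Maz'ya inequalities on quaternionic hyperbolic spaces and the Cayley hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flynn, Lu and Yang proved Hardy--Sobolev--Maz'ya inequalities of order $k$, depending on a real parameter $a$, on quaternionic hyperbolic spaces and the Cayley hyperbolic plane. We study their best constants. At the critical exponent there is a threshold for $|a-1|$. From the threshold on, the best constant is the Euclidean Sobolev constant. Below it, the best constant is strictly smaller and is attained. We compute the threshold for every space and every order, except for $k=6$ on the Cayley plane, where we place it in $(\sqrt{44/15},9/4]$. For every order we also find the best constant and all extremals along a one-parameter family of subcritical inequalities, and we prove that extremals exist for all subcritical exponents. The main tool is a factorization theorem that turns the Pohozaev form on radial functions into a tridiagonal matrix.
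\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a rank one symmetric space of noncompact type and dimension $N$. Let $\rho^2$ be the bottom of the spectrum of $-\Delta_\X$, and put $A=-\Delta_\X-\rho^2$. Throughout, $k$ is an integer with $1\le k<N/2$, $p_k=2N/(N-2k)$, and functions are real valued. The sharp Sobolev inequality on $\R^N$ reads \cite{Lieb}
\[
\int_{\R^N}u(-\Delta)^ku\,dx\ge S_{N,k}\|u\|_{p_k}^2,\qquad
S_{N,k}=(4\pi)^k\frac{\Gamma(\frac N2+k)}{\Gamma(\frac N2-k)}\Big(\frac{\Gamma(\frac N2)}{\Gamma(N)}\Big)^{2k/N},
\]
with equality for $(1+|x|^2)^{k-N/2}$. A Hardy--Sobolev--Maz'ya inequality says that a Sobolev inequality survives the subtraction of an optimal Hardy term. We ask whether the constant $S_{N,k}$ survives too, and whether there are extremal functions.

\subsection{The case $\X=H^N_\R$}
For $k=1$ and $N=3$, Benguria, Frank and Loss \cite{BFL} showed that the best constant in Maz'ya's half space inequality is $S_{3,1}$. Lu and Yang proved the higher order inequalities \cite{LY1}. They showed that the best constant equals $S_{N,k}$ if $N=2k+1$ and is smaller if $N\ge2k+2$ \cite{LY2}. In the latter case extremals exist, by Tertikas and Tintarev \cite{TT} for $k=1$ and by Lu and Tao \cite{LT} for $k\ge2$.

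\subsection{The case $\X=H^n_{\mathbb C}$}
Here the inequalities are due to Lu and Yang \cite{LY3}, and they involve a real parameter $a$. For $k=1$, a positive integer $a$, no Hardy term and one subcritical exponent determined by $a$, Li \cite{Li} found the best constant and the extremals. He lifts the problem to a larger Heisenberg group and applies the results of Jerison--Lee and Frank--Lieb \cite{FL}.

\subsection{The cases $\X=\HQ$ and $\X=\HO$}
From now on $\X$ is a quaternionic hyperbolic space $\HQ$, $m\ge2$, or the Cayley plane $\HO$, with curvature in $[-4,-1]$. Put
\[
(\alpha,\beta)=(2m-1,1)\ \text{ on }\HQ,\qquad(\alpha,\beta)=(7,3)\ \text{ on }\HO .
\]
Then $N=2\alpha+2$, $\rho=\alpha+\beta+1$ and $1\le k\le\alpha$. For $b\ge0$ let
\[
P_{k,b}(A)=\prod_{j=1}^k\big(A+(b+n_j)^2\big),\qquad n_j=2j-k-1,\qquad\Lambda_{k,b}=P_{k,b}(0).
\]
For $\lambda\le\Lambda_{k,b}$ write $T=P_{k,b}(A)-\lambda$, $\E(u)=\int_\X u\,Tu\,dV$, and
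\[
S(k,b,\lambda,p)=\inf\big\{\E(u)/\|u\|_p^2:\ 0\ne u\in C_c^\infty(\X)\big\}.
\]
An \emph{extremal} is a minimizer in the completion $\mathcal H$ of $C_c^\infty(\X)$ under $\E$.

\begin{known}[Flynn, Lu and Yang \cite{FLY}; for $k=1$ see also \cite{BP}]\label{A}
If $\lambda\le\Lambda_{k,b}$ and $2<p\le p_k$, then $S(k,b,\lambda,p)>0$.
\end{known}

By the factorization theorem of \cite{FLY}, Theorem \ref{A} with $b=|a-1|$ is equivalent to the Hardy--Sobolev--Maz'ya inequality on the Siegel domain:
\begin{multline*}
\int u\prod_{j=1}^k\Big[-\varrho\partial_\varrho^2-a\partial_\varrho-\varrho\Delta_Z-\mathcal L_0+in_j\sqrt{-\Delta_Z}\Big]u\,\frac{d\xi\,d\varrho}{\varrho^{1-a}}
-\frac{\lambda}{4^k}\int\frac{u^2\,d\xi\,d\varrho}{\varrho^{k+1-a}}\\
\ge C\Big(\int|u|^p\varrho^{\frac{(\rho+a-k)p}2-\rho-1}d\xi\,d\varrho\Big)^{2/p}.
\end{multline*}
Here $\mathcal L_0$ and $\Delta_Z$ are the sub-Laplacian and the central Laplacian of the boundary group. Its Haar measure $d\xi$ is normalized by $dV=\varrho^{-\rho-1}d\xi\,d\varrho$. The best constant is $C=4^{-k}S(k,|a-1|,\lambda,p)$. The proofs in \cite{FLY,BP} give neither its value nor the existence of extremals.

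\subsection{Main results}
The first result concerns the critical exponent and the optimal Hardy constant.

\begin{theorem}\label{T1}
Let $1\le k\le\alpha$ and $S_b=S(k,b,\Lambda_{k,b},p_k)$. There is $b_*=b_*(\X,k)\ge0$ such that:
\begin{enumerate}
\item[(i)] if $b\ge b_*$, then $S_b=S_{N,k}$;
\item[(ii)] if $0\le b<b_*$, then $S_b<S_{N,k}$ and an extremal exists.
\end{enumerate}
The threshold is given by
\[
\begin{array}{c|cc|ccc}
\X&\multicolumn{2}{c|}{\HQ}&\multicolumn{3}{c}{\HO}\\ \hline
k&\le2m-2&2m-1&\le5&6&7\\
b_*&0&1&0&\in\big(\sqrt{44/15},\,9/4\big]&3
\end{array}
\]
In case (i) there is no extremal, except possibly when $\X=\HO$, $k=6$ and $b=b_*$.
\end{theorem}

The picture is thus the reverse of the real one. On $\HQ$ the full Hardy term can be subtracted without changing the Sobolev constant, unless $k=2m-1$ and $0<a<2$. The one threshold that we do not determine is that for $k=6$ on $\HO$. There it is strictly larger than the value $\sqrt{44/15}$ predicted by the leading correction for concentrating functions.

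Since $k-1\ge b_*$ and $P_{k,k-1}(A)=A\prod_{j=1}^{k-1}(A+4j^2)$, the arithmetic-geometric mean inequality also gives the Poincar\'e--Sobolev inequality of \cite{FLY} with the Euclidean constant:
\[
\big\|(A+\zeta^2)^{\frac{k-1}2}A^{\frac12}u\big\|_2^2\ge S_{N,k}\|u\|_{p_k}^2\qquad\text{if }\zeta^2\ge\tfrac23k(2k-1).
\]

The second result gives explicit best constants below the critical exponent. In the Siegel model it covers every real $a\ge k$.

\begin{theorem}\label{T2}
Let $1\le k\le\alpha$, $b\ge k-1$, $d=\rho+b+1$ and $p=2d/(d-k)$. Then
\[
S(k,b,0,p)=\prod_{j=1}^k\big((\alpha+b+1+n_j)^2-\beta^2\big)\cdot\Big(\frac{\pi^{\alpha+1}\Gamma(b+1)}{\Gamma(\alpha+b+2)}\Big)^{k/d}.
\]
The extremals are exactly the functions $C\,(\cosh\operatorname{dist}(x_0,\cdot))^{k-d}$ with $x_0\in\X$ and $C\ne0$.
\end{theorem}

This is the counterpart of the result of \cite{Li}. For $\HQ$ and even integers $a$, the analogue of Li's lift leads to the inequalities of Christ, Liu and Zhang \cite{CLZ} on quaternionic Heisenberg groups. There is no such lift for other values of $a$, or for $\HO$.

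\begin{theorem}\label{T3}
Let $0\le\lambda\le\Lambda_{k,b}$. Assume that $2<p<p_k$, or that $p=p_k$ and $S(k,b,\lambda,p)<S_{N,k}$. Then there is a positive, radial, nonincreasing extremal.
\end{theorem}

The reduction to radial functions rests on the isoperimetric theorem of Kalaj \cite{K}. For Theorem \ref{T1} we then concentrate a radial function by a flow that preserves its $L^{p_k}$ norm, and show that its energy decreases. The derivative of the energy is the quadratic form in a Pohozaev identity, and we write it as a sum of nonnegative $2\times2$ blocks.

Section 2 contains preliminaries, and Section 3 the factorization theorem. Section 4 gives the rearrangement estimates and proves Theorem \ref{T3}. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6. The appendix proves the isoperimetric theorem, so that nothing depends on a preprint.

\section{Preliminaries}

\subsection{Radial functions}
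Let $(r,\omega)$ be polar coordinates about a point $o$. The radial part of $\Delta_\X$ is $\partial_r^2+((2\alpha+1)\coth r+(2\beta+1)\tanh r)\partial_r$. Setting $|x|=\sinh r$ identifies radial functions on $\X$ with radial functions on $\R^N$, and
\begin{equation}\label{euc}
A=H-(D_0+\beta)^2,\quad dV=(1+|x|^2)^\beta dx,\qquad H=-\Delta_{\R^N},\quad D_0=x\cdot\nabla+\tfrac N2 .
\end{equation}
Setting $t=\cosh^{-2}r$ identifies radial test functions with $C_c^\infty((0,1])$, and
\begin{equation}\label{At}
At^s=-(2s-\rho)^2t^s+4s(s-\beta)t^{s+1},\qquad dV=c_N(1-t)^\alpha t^{-\rho-1}dt,
\end{equation}
where $c_N=\pi^{N/2}/\Gamma(N/2)$. Keeping $c_N$ fixed, we use \eqref{At} to define a second order operator $A_{\alpha,\beta}$ and a measure $dV_{\alpha,\beta}$ for all $\alpha\ge\beta\ge0$. The operator is symmetric. It is nonnegative because $t^{\rho/2}$ is a positive supersolution.

\subsection{Jacobi polynomials}
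We refer to \cite[Chapter IV]{Sz}. Let $d\mu_{\alpha,b}=c_N(1-t)^\alpha t^bdt$ on $[0,1]$, and let $y_0=\alpha+b+1$. The operator $J=J_{\alpha,b}$ of the form $\int(4t(1-t)v'^2+y_0^2v^2)\,d\mu_{\alpha,b}$ satisfies
\begin{equation}\label{Jt}
Jt^j=(y_0+2j)^2t^j-4j(j+b)t^{j-1}.
\end{equation}
For $y=y_0+2j$, let $e_y$ be the orthonormal polynomial of degree $j$ with positive leading coefficient. Then $Je_y=y^2e_y$. We write $v=\sum v_ye_y$. Let $f_z$, $z=y_0+1,y_0+3,\dots$, be the corresponding basis for $\mu_{\alpha,b+1}$. The contiguous relation for Jacobi polynomials takes the form
\begin{equation}\label{conn}
e_y=\theta_y^+f_{y+1}+\theta_y^-f_{y-1},\qquad\theta_y^\pm=\Big(\frac{(y\pm(b+1))^2-\alpha^2}{4y(y\pm1)}\Big)^{1/2}.
\end{equation}

\subsection{The polynomials $P_{k,b}$}
Let $g(z)=\prod_{j=1}^k(z+n_j)$, $G_0=1$, and
\[
G_k(s,\tau)=g(s+\tau)g(s-\tau)=\prod_j\big((s+n_j)^2-\tau^2\big)=\prod_j\big(s^2-(\tau+n_j)^2\big).
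\]
Then $P_{k,b}(-s^2)=G_k(b,s)=(-1)^kG_k(s,b)$, and
\begin{equation}\label{shift}
G_k(s\pm1,\tau)=\big((s\pm k)^2-\tau^2\big)G_{k-1}(s,\tau).
\end{equation}

\begin{lemma}\label{mono}
For $\xi>0$, the function $b\mapsto P_{k,b}(\xi^2)-\Lambda_{k,b}$ is nondecreasing on $[0,\infty)$. It is strictly increasing if $k\ge2$.
\end{lemma}

\begin{proof}
The function equals $|g(b+i\xi)|^2-g(b)^2$, and
\[
\partial_\xi\partial_b|g(b+i\xi)|^2=-2|g|^2\operatorname{Im}(g''/g).
\]
The residue of $g''/g$ at $n_j$ is $r_j=2\sum_{l\ne j}(n_j-n_l)^{-1}$. It is odd in $n_j$ and positive for $n_j>0$. Hence $g''/g=\sum_{n_j>0}2n_jr_j/(z^2-n_j^2)$, and every term has negative imaginary part in the open first quadrant. Now integrate in $\xi$.
\end{proof}

\section{A Factorization Theorem for Radial Functions}

The following identity is related to Koornwinder's correspondence between Jacobi and Wilson polynomials \cite{Ko}, and to the eigenvalue formulas on spheres in \cite{FL,CLZ}. We prove it directly.

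\begin{theorem}\label{fact}
Let $\alpha\ge\beta\ge0$ and $b\ge0$, let $k\ge0$ be an integer, and put $\sigma=(\rho+b+1-k)/2$. Then
\[
P_{k,b}(A_{\alpha,\beta})(t^\sigma v)=t^{\sigma+k}\prod_{j=1}^k\big(J_{\alpha,b}-(\beta+n_j)^2\big)v .
\]
Consequently, for $v,w\in C_c^\infty((0,1])$,
\begin{equation}\label{diag}
\int t^\sigma w\;P_{k,b}(A_{\alpha,\beta})(t^\sigma v)\,dV_{\alpha,\beta}=\sum_yG_k(y,\beta)v_yw_y .
\end{equation}
\end{theorem}

\begin{proof}
If $L\phi_l=d_l\phi_l+w_l\phi_{l+1}$ and $F$ is a polynomial, then Newton's interpolation formula gives
\begin{equation}\label{newton}
F(L)\phi_0=\sum_iF[d_0,\dots,d_i]\,w_0\cdots w_{i-1}\,\phi_i .
\end{equation}
By \eqref{shift}, $G_k(s+1,\tau)-G_k(s-1,\tau)=4ks\,G_{k-1}(s,\tau)$. Regard $G_k(s,\tau)$ as a polynomial in $s^2$. Induction on $i$ shows that its divided difference at $(s-i)^2,(s-i+2)^2,\dots,(s+i)^2$ is $\binom kiG_{k-i}(s,\tau)$. Equivalently,
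\begin{equation}\label{dd}
P_{k,b}\big[-(s-i)^2,\dots,-(s+i)^2\big]=\tbinom kiG_{k-i}(b,s).
\end{equation}

Both sides of the asserted identity are differential operators, so it suffices to take $v=t^j$. Let $i+n=k$. By \eqref{At}, \eqref{Jt} and \eqref{newton}, the coefficients of $t^{\sigma+j+i}$ on the left and on the right are, respectively,
\begin{gather*}
\tbinom ki\,G_n(b,b+2j-n+1)\prod_{l=0}^{i-1}4(\sigma+j+l)(\sigma+j+l-\beta),\\
\tbinom kn\,G_i(y_0+2j-n,\beta)\prod_{l=0}^{n-1}\big(-4(j-l)(j-l+b)\big).
\end{gather*}
The factor $G$ in each line equals the product in the other line. This proves the identity. Formula \eqref{diag} follows because $t^{2\sigma+k}dV_{\alpha,\beta}=d\mu_{\alpha,b}$.
\end{proof}

\section{Rearrangement Estimates: Proof of Theorem \ref{T3}}

\begin{known}[Kalaj \cite{K}]\label{B}
Among subsets of $\X$ of given finite volume, the geodesic balls, and up to null sets only they, have least perimeter.
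\end{known}

Let $f^*$ be the radial nonincreasing rearrangement of $f\ge0$. By the classical method of Talenti \cite{Ta} (compare \cite{MV}), Theorem \ref{B} implies
\begin{equation}\label{heat}
\langle e^{\tau\Delta}f,f\rangle\le\langle e^{\tau\Delta}f^*,f^*\rangle,\qquad\tau>0.
\end{equation}
We recall the argument. We may assume $f\in L^1\cap L^\infty$. Put $\mathsf m_f(s)=\sup_{|E|=s}\int_Ef$, and let $I(s)$ be the perimeter of a ball of volume $s$. Let $u=(1-\tau\Delta)^{-1}f$, and integrate its equation over the superlevel sets of $u$. The coarea formula, Cauchy--Schwarz and Theorem \ref{B} give
\[
\mathsf m_u-\tau I^2\mathsf m_u''\le\mathsf m_f,\qquad\mathsf m_u(0)=0,\quad\mathsf m_u(\infty)=\|f\|_1 .
\]
If $f=f^*$, then $u=u^*$ by the maximum principle, and the differential inequality is an equality. Let $F=F^*$ have the same integral as $f$. The maximum principle in $s$ now shows that the relation $\mathsf m_f\le\mathsf m_F$ is preserved when the resolvent is applied to both functions. By iteration it is preserved by the heat semigroup. Hence $\|e^{\tau\Delta/2}f\|_2\le\|e^{\tau\Delta/2}f^*\|_2$, which is \eqref{heat}.

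As in \cite{Lieb,LT}, we rearrange in the dual problem.

\begin{lemma}\label{rad}
Let $0\le\lambda\le\Lambda_{k,b}$ and $2<p\le p_k$. Then $S=S(k,b,\lambda,p)$ has a minimizing sequence in $\mathcal H$ of nonnegative radial nonincreasing functions. In particular, the infimum may be taken over radial test functions.
\end{lemma}

\begin{proof}
For $s>0$,
\[
(P_{k,b}(s)-\lambda)^{-1}=\sum_{n\ge0}\lambda^nP_{k,b}(s)^{-n-1}=\int_0^\infty e^{-\tau s}h(\tau)\,d\tau
\]
with $h>0$, since each factor $(s+(b+n_j)^2)^{-1}$ has this form. Thus $T^{-1}$ has a positive kernel and preserves radial nonincreasing functions. By \eqref{heat}, $\langle T^{-1}f,f\rangle\le\langle T^{-1}|f|^*,|f|^*\rangle$.

By duality, $1/S=\sup\{\langle T^{-1}f,f\rangle:\|f\|_{p'}=1\}$. Take a maximizing sequence with $f_n=f_n^*$, and put $u_n=T^{-1}f_n$. Then $\E(u_n)=\langle u_n,f_n\rangle\le\|u_n\|_p$, so $\E(u_n)/\|u_n\|_p^2\to S$. The last assertion follows by averaging approximating test functions over the isotropy group.
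\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $u_n$ as in Lemma \ref{rad}, with $\|u_n\|_p=1$. After passing to a subsequence, $u_n\to u$ weakly in $\mathcal H$ and almost everywhere. By monotonicity, $u_n$ is uniformly bounded away from $o$ and tends to zero uniformly at infinity. By Theorem \ref{A}, it is bounded in $L^q$ for $2<q<p$. So $w_n=u_n-u$ tends to zero in $L^p$ outside every neighbourhood of $o$.

Since $T\ge A^k$, ellipticity shows that $w_n$ is bounded in $H^k_{\rm loc}$. If $p<p_k$, Rellich's theorem gives $\|w_n\|_p\to0$, and $u$ is an extremal.

Let $p=p_k$. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ near $o$ and $\chi_1=0$ for $r\ge\delta$. The commutator terms are of lower order and compactly supported, and $w_n\to0$ in $H^{k-1}_{\rm loc}$. Freezing coefficients at $o$, we obtain
\[
\E(w_n)=\E(\chi_1w_n)+\E(\chi_2w_n)+o(1)\ge(1-O(\delta))S_{N,k}\|w_n\|_p^2+o(1).
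\]
The Brezis--Lieb lemma now gives $S\ge S\|u\|_p^2+S_{N,k}(1-\|u\|_p^p)^{2/p}$. As $S<S_{N,k}$, this forces $\|u\|_p=1$.

In both cases $u=S\,T^{-1}(u^{p-1})>0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section $p=p_k$ and $\lambda=\Lambda_{k,b}$. We put
\[
\eta=\frac\beta{\alpha+1},\qquad\varkappa=\frac{1-\eta}{1+\eta},\qquad c=b+1-k,\qquad\sigma=\frac{\rho+c}2 .
\]

\subsection{The concentrating flow}
Let $u$ be a radial test function. In the coordinates \eqref{euc}, set
\[
\tilde u=(1+|x|^2)^{\beta/p}u,\qquad u_s(x)=(1+|x|^2)^{-\beta/p}e^{Ns/p}\,\tilde u(e^sx).
\]
Then
\begin{equation}\label{limit}
\|u_s\|_{L^p(\X)}=\|\tilde u\|_{L^p(\R^N)},\qquad\lim_{s\to\infty}\E(u_s)=\int_{\R^N}\tilde u\,H^k\tilde u\,dx .
\end{equation}
In particular $S_b\le S_{N,k}$. The operator
\[
D=D_0+\beta(1-t)=-2t(1-t)\partial_t+\rho-\beta t
\]
is antisymmetric in $L^2(dV)$, and $\partial_su_s=(D-k-k\eta(1-t))u_s$. Therefore
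\begin{equation}\label{flow}
\frac d{ds}\E(u_s)=-2k\,\mathcal Q(u_s),\qquad\mathcal Q(u)=\big\langle Tu,\,(1+\eta(1-t)-D/k)u\big\rangle .
\end{equation}

\begin{proposition}\label{key}
Assume one of the following:
\begin{enumerate}
\item[(a)] $b=0$ and $k\le\alpha-\beta$;
\item[(b)] $b=\beta$ and $k=\alpha$;
\item[(c)] $\X=\HO$, $b=9/4$ and $k=6$;
\item[(d)] $\X=\HO$, $b=0$ and $k=5$.
\end{enumerate}
Then there is $C>0$ such that $\mathcal Q(u)\ge C\big(\int u\,t^{\sigma+k}dV\big)^2$ for all radial test functions $u$.
\end{proposition}

\begin{proof}
Let $\mathcal Q_0$ be the form in \eqref{flow} with $P_{k,b}(A)$ in place of $T$. Then
\begin{equation}\label{QQ}
\mathcal Q(u)\ge\mathcal Q_0(u)-(1+\eta)\Lambda_{k,b}\|u\|_2^2 .
\end{equation}
Write $u=t^\sigma v$. The coefficient $v_{y_0}$ is a positive multiple of $\int u\,t^{\sigma+k}dV$. For $z=y_0+1,y_0+3,\dots$ put
\[
X_z=\theta^+_{z-1}v_{z-1},\qquad Y_z=\theta^-_{z+1}v_{z+1},\qquad\Gamma_z=G_{k-1}(z,\beta).
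\]
In all four cases $y_0>\beta+k-1$, so $G_k(y,\beta)>0$ and $\Gamma_z>0$.

\smallskip
\emph{Step 1: the tridiagonal form.} Evaluating on monomials with \eqref{Jt} gives
\begin{equation}\label{comm}
t^{-\sigma}Dt^\sigma=\tfrac14[J,t]+k(1-t),\qquad t^{-\sigma-1}(D+c)t^\sigma=\tfrac12(J_{\alpha,b+1}-J_{\alpha,b}+1)-k .
\end{equation}
So $\mathcal Q_0(u)$ is given by \eqref{diag} with $w=(\eta+(1-\eta)t-\frac1{4k}[J,t])v$.

By \eqref{conn}, multiplication by $t$ is tridiagonal in the basis $e_y$. Its diagonal entries are $(\theta_y^+)^2+(\theta_y^-)^2$, and $\langle te_{z-1},e_{z+1}\rangle=\theta_{z-1}^+\theta_{z+1}^-$. The antisymmetric operator $[J,t]$ therefore has $\langle[J,t]e_{z-1},e_{z+1}\rangle=4z\,\theta_{z-1}^+\theta_{z+1}^-$. Using \eqref{shift}, we get
\begin{multline*}
\mathcal Q_0(u)=\eta\sum_yG_k(y,\beta)v_y^2+\sum_z\Gamma_z\Big\{(1-\eta)\big[((z-k)^2-\beta^2)X_z^2+((z+k)^2-\beta^2)Y_z^2\big]\\
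-2(1+\eta)\big(z^2-\varkappa(k^2-\beta^2)\big)X_zY_z\Big\}.
\end{multline*}
In the first sum write
\[
\eta=\frac{\eta y+h_y}{2y}+\frac{\eta y-h_y}{2y},\qquad h_y=\eta-(1-\eta)b+\eta\varepsilon_y,
\]
where $\varepsilon_y=0$ in cases (a)--(c), and $\varepsilon_y=90/(y^2-49)$ in case (d). Assign the first fraction to $z=y+1$ and the second to $z=y-1$. For $y=y_0$ the second fraction is left over. Its numerator $\eta(\alpha-\varepsilon_{y_0})+b$ is positive. By \eqref{conn} we obtain, with some $C_0>0$,
\begin{equation}\label{blocks}
\mathcal Q_0(u)=C_0v_{y_0}^2+(1+\eta)\sum_z\Gamma_zB_z(X_z,Y_z).
\end{equation}
Here, with $\delta=\alpha^2-b^2>0$,
\begin{align*}
B_z(X,Y)={}&\big(z^2-\varkappa\delta+(1-\varkappa)z\varepsilon_{z-1}\big)\frac{(z-k)^2-\beta^2}{(z+b)^2-\alpha^2}X^2\\
&+\big(z^2-\varkappa\delta-(1-\varkappa)z\varepsilon_{z+1}\big)\frac{(z+k)^2-\beta^2}{(z-b)^2-\alpha^2}Y^2-2\big(z^2-\varkappa(k^2-\beta^2)\big)XY .
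\end{align*}

\smallskip
\emph{Step 2: the Hardy term.} Let $\gamma=k+b$ and $w=(D+c-bt)u$. By \eqref{comm} and \eqref{conn},
\[
w=t^{\sigma+1}\sum_z\big((z-\gamma)X_z-(z+\gamma)Y_z\big)f_z .
\]
Apply \eqref{diag} with $(k-1,b+1)$ in place of $(k,b)$, and use $A\ge0$:
\[
\sum_z\Gamma_z\big((z-\gamma)X_z-(z+\gamma)Y_z\big)^2=\langle P_{k-1,b+1}(A)w,w\rangle\ge\Lambda_{k-1,b+1}\|w\|_2^2 .
\]
Since $D$ is antisymmetric,
\[
\|w\|_2^2=\|Du\|_2^2+\int\big(c^2-2b(c+1)t+b(b+2)t^2\big)u^2\,dV\ge c^2\|u\|_2^2 .
\]
The inequality holds because $b=0$ or $b\le k-2$, so that $b(c+1)\le0$. As $c^2\Lambda_{k-1,b+1}=\Lambda_{k,b}$, we conclude that
\begin{equation}\label{hardy}
\sum_z\Gamma_z\big((z-\gamma)X_z-(z+\gamma)Y_z\big)^2\ge\Lambda_{k,b}\|u\|_2^2 .
\end{equation}

\smallskip
\emph{Step 3: cases (a)--(c).} By \eqref{QQ}, \eqref{blocks} and \eqref{hardy}, it suffices to show that the following form is nonnegative for $z>z_0:=\alpha+b$:
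\[
B_z(X,Y)-\big((z-\gamma)X-(z+\gamma)Y\big)^2=\frac{q(z)X^2}{(z+b)^2-\alpha^2}+\frac{q(-z)Y^2}{(z-b)^2-\alpha^2}-2MXY .
\]
Here $M=\gamma^2-\varkappa(k^2-\beta^2)>0$, and
\begin{align*}
q(z)&=(z^2-\varkappa\delta)\big((z-k)^2-\beta^2\big)-(z-\gamma)^2\big((z+b)^2-\alpha^2\big)\\
&=(M+\Sigma)z^2-2\big((\gamma-\varkappa k)\delta+b\gamma^2\big)z+M\delta,\\
\Sigma&=\tfrac2{1+\eta}\big(\eta(\alpha^2-k^2)+b^2-\beta^2\big).
\end{align*}

Suppose that $\Sigma\ge0$ and $q(z_0)\ge0$. Then $q(-z)>0$ for $z>0$. For $z>z_0$, the determinant of the form has the sign of
\[
q(z)q(-z)-M^2\big((z+b)^2-\alpha^2\big)\big((z-b)^2-\alpha^2\big).
\]
This is an even polynomial of degree at most four that vanishes at $0$. Its coefficient of $z^4$ is $(M+\Sigma)^2-M^2\ge0$. Its quotient by $z^2$ is therefore nondecreasing for $z>0$. At $z_0$ the polynomial equals $q(z_0)q(-z_0)\ge0$. Hence the form is nonnegative.

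The conditions $\Sigma\ge0$ and $q(z_0)\ge0$ read
\[
\eta(\alpha^2-k^2)+b^2\ge\beta^2,\qquad(\eta\alpha+b)\big((\alpha+b-k)^2-\beta^2\big)\ge2(1+\eta)b(\alpha-k)^2 .
\]
In case (a) they hold because $\alpha-k\ge\beta$ and $\alpha+k\ge\alpha+1$. In case (b) both are equalities. In case (c) they become $\frac{159}{16}\ge9$ and $\frac{975}{128}\ge\frac{99}{16}$.

\smallskip
\emph{Step 4: case (d).} Now $\Lambda_{5,0}=0$ and $\varkappa=5/11$, so we only need $B_z\ge0$ for $z\ge9$. The coefficient of $X^2$ is positive. With $s=z^2\ge81$, the determinant condition is
\[
(11s-245+6z\varepsilon_{z-1})(11s-245-6z\varepsilon_{z+1})\ge\frac{(11s-80)^2(s-49)^2}{(s-4)(s-64)} .
\]
After subtracting $(11s-245)^2$ from both sides, it becomes
\[
\frac{2160\,s\,(11s-380)}{(s-36)(s-64)}\ge\frac{540\,s\,(22s+1127)}{(s-4)(s-64)} .
\]
This is equivalent to $22s^2-2031s+46652\ge0$. The left side equals $26483$ at $s=81$ and increases from there on.
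\end{proof}

Integrate \eqref{flow}, and use \eqref{limit} and the Euclidean Sobolev inequality. In cases (a)--(d) this yields
\begin{equation}\label{rem}
\E(u)\ge S_{N,k}\|u\|_p^2+2kC\int_0^\infty\Big(\int u_s\,t^{\sigma+k}dV\Big)^2ds
\end{equation}
for radial test functions. By Lemma \ref{rad}, $S_b=S_{N,k}$.

The maps $u\mapsto u_s$ do not increase $\E$. Since $2(\sigma+k)>\rho$, we have $t^{\sigma+k}\in L^{q'}$ for $q>2$ close to $2$. So Theorem \ref{A} and Fatou's lemma extend \eqref{rem} to all radial $u\in\mathcal H$. If there were an extremal, the proof of Lemma \ref{rad} would produce a positive radial one. For it the last term of \eqref{rem} would be positive. Hence there is no extremal in cases (a)--(d).

\subsection{Test functions}
We use the test function method of Aubin and Brezis--Nirenberg \cite{BN}.

\begin{proposition}\label{test}
We have $S_b<S_{N,k}$ if $k=\alpha$ and $b<\beta$. The same holds if $\X=\HO$, $k=6$ and $b^2=44/15$.
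\end{proposition}

\begin{proof}
By \eqref{euc}, $(1+|x|^2)^\beta T=H^k+T_1+T_2+\cdots$ is a finite sum, where $T_n$ has polynomial coefficients and is homogeneous of degree $2n-2k$. From $HD_0=(D_0+2)H$ and $k\ge2$ we find
\[
T_1=\beta|x|^2H^k+k\big(b^2-(D_0+\beta+k-1)^2\big)H^{k-1}.
\]
Let $\nu=N/2-k$ and $U=(1+|x|^2)^{-\nu}$, so that $H^kU$ is a multiple of $U^{p-1}$. Take
\[
u^\epsilon=\chi(x)(1+\kappa|x|^2)\,\epsilon^{-\nu}U(x/\epsilon),
\]
where $\kappa\in\R$ and $\chi$ is a radial cutoff equal to $1$ for $|x|\le1$. The region $|x|\ge1$ contributes $O(\epsilon^{2\nu})$ to $\E(u^\epsilon)$. In $|x|<1$, the terms of degree $2n-2k$ contribute $\epsilon^{2n}$ times the integral over $|x|<1/\epsilon$ of a function that is $O((1+|x|)^{2n-2\nu-N})$. Moreover,
\[
S_{N,k}\|u^\epsilon\|_p^2=\int UH^kU+\epsilon^2\Big(\frac{2\beta}p+2\kappa\Big)\int|x|^2UH^kU+O(\epsilon^4).
\]

First let $k=\alpha$, so that $\nu=1$, and take $\kappa=0$. At infinity, $H^{k-1}U\sim C|x|^{-2k}$ with $C>0$. Hence $UT_1U=Ck(b^2-\beta^2)|x|^{-N}+O(|x|^{-N-2})$, and
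\[
\E(u^\epsilon)-S_{N,k}\|u^\epsilon\|_p^2=C'(b^2-\beta^2)\,\epsilon^2\log(1/\epsilon)+O(\epsilon^2),\qquad C'>0 .
\]
This proves the first assertion.

In the second case $\nu=2$, and
\[
\E(u^\epsilon)-S_{N,k}\|u^\epsilon\|_p^2=E_1\epsilon^2+E_2\,\epsilon^4\log(1/\epsilon)+O(\epsilon^4),
\]
where $E_1=\int UT_1U-\frac{2\beta}p\int|x|^2UH^kU$ does not depend on $\kappa$. The Fourier transform of $U$ is a multiple of $|\xi|^{-k}K_k(|\xi|)$, where $K_k$ is the modified Bessel function. Put $f(s)=e^{\alpha s}K_k(e^s)$. By Plancherel's theorem, $E_1$ is a positive multiple of
\[
(1+\eta)\int_\R f'^2+\big(\eta(\alpha^2-k^2)+b^2-\beta^2\big)\int_\R f^2 .
\]
Bessel's equation gives $f''-2\alpha f'+(\alpha^2-k^2)f=e^{2s}f$. Multiplying by $f+f'$ and integrating, we get $(2\alpha+1)\int f'^2=(\alpha^2-k^2)\int f^2$. So $E_1$ is a multiple of
\[
b^2-\beta^2+\frac{2\beta+1}{2\alpha+1}(\alpha^2-k^2)=b^2-\frac{44}{15}=0 .
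\]

The number $E_2$ is a positive multiple of the coefficient of $|x|^{-16}$ in $(1+|x|^2)^3\psi\,T\psi$, where $\psi=|x|^{-4}+\kappa|x|^{-2}$. We have
\[
A|x|^{-2j}=-(11-2j)^2|x|^{-2j}+w_j|x|^{-2j-2},\qquad w_j=4j(7-j).
\]
With $W=w_2w_3w_4w_5$, formulas \eqref{newton} and \eqref{dd} give, as $x\to0$,
\[
T\psi=144W\big(b^2-4+4\kappa\big)|x|^{-14}+W(b^2-16)\big(15(b^2-4)+144\kappa\big)|x|^{-12}+O(|x|^{-10}).
\]
Choose $\kappa=(4-b^2)/4$. Then $E_2$ has the sign of $-21(b^2-4)(b^2-16)$, which is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For a fixed test function $u$, the energy $\E(u)$ is continuous in $b$, and it is nondecreasing in $b$ by Lemma \ref{mono}. The set $\{b:S_b=S_{N,k}\}$ is nonempty by \eqref{rem}, so it is an interval $[b_*,\infty)$. Cases (a)--(d) give the upper bounds for $b_*$ in the table, and Proposition \ref{test} gives the lower bounds. Extremals for $b<b_*$ come from Theorem \ref{T3}.

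An extremal for some $b\ge b_*$ would also be an extremal for $b_*$. This was excluded after \eqref{rem}, unless $\X=\HO$ and $k=6$. In that case it is excluded for $b>b_*$ by the strict monotonicity in Lemma \ref{mono}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Here $\sigma=(d-k)/2$ and $S=S(k,b,0,p)$. Since $p<p_k$, Theorem \ref{T3} provides a positive radial extremal. Let $u=t^\sigma v$ be any such extremal, normalized by $\|u\|_p^p=\int v^pd\mu_{\alpha,b}=1$. We show that $v$ is constant. This gives
\[
S=G_k(y_0,\beta)\,\mu_{\alpha,b}([0,1])^{k/d},
\]
which is the stated value.

For expansions in the basis belonging to $\mu_{\alpha,b}$, write
\[
\mathcal F_{\alpha,\beta,b}(v)=\sum_yG_k(y,\beta)v_y^2,\qquad\mathcal D^n_{\alpha,b}=\Big\{v:\sum_yy^{2n}v_y^2<\infty\Big\}.
\]

\smallskip
\emph{Step 1: the equation for $v'$.} The space $C_c^\infty((0,1])$ is dense in $\mathcal D^k_{\alpha,b}$ whenever $b\ge k-1$. Indeed, cut off a polynomial at $t\approx\epsilon$. The part removed tends to zero in $L^2$ and has squared norm $O(\epsilon^{b+1-k})=O(1)$ in $\mathcal D^k_{\alpha,b}$. It therefore tends to zero weakly, which suffices. By \eqref{diag}, $v\in\mathcal D_{\alpha,b}^k$ and
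\begin{equation}\label{EL}
\prod_j\big(J-(\beta+n_j)^2\big)v=Sv^{p-1}.
\end{equation}

Let $d'=\max(\alpha,b)+1<d$. We have $\|e_y\|_\infty\le Cy^{d'-1/2}$ by \cite[Theorem 7.32.1]{Sz}. Hence the Markov semigroup $e^{-\tau(J-y_0^2)}$ maps $L^1$ to $L^\infty$ with norm $O(1+\tau^{-d'})$. Since $y_0>\beta+k-1$, the inverse of the operator in \eqref{EL} maps $L^q$ to $L^{\tilde q}$ whenever $0\le1/q-1/\tilde q<k/d'$. As $(p-2)/p=k/d<k/d'$, finitely many iterations give $v\in L^\infty$. Then $v^{p-1}\in\mathcal D^1_{\alpha,b}$, so $v\in\mathcal D^{2k+1}_{\alpha,b}$.

Differentiation intertwines $J_{\alpha,b}$ with $J_{\alpha+1,b+1}$. Thus $v'\in\mathcal D^{2k}_{\alpha+1,b+1}$, and differentiating \eqref{EL} gives
\begin{equation}\label{null}
\mathcal F_{\alpha+1,\beta,b+1}(v')=(p-1)S\int v^{p-2}v'^2\,d\mu_{\alpha+1,b+1}.
\end{equation}

\smallskip
\emph{Step 2: nonradial variations.} For a radial test function $\varphi$ and $\xi\in T_o\X$, put
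\[
\phi_\xi=\sinh r\cosh r\,\langle\omega,\xi\rangle\,\varphi .
\]
This is the derivative of a radial function $\Phi$ along the Killing field of the transvections in direction $\xi$, where $\varphi=-2t^2\partial_t\Phi$. Killing fields commute with $A$. By \eqref{At}, $t^2\partial_t$ intertwines $A_{\alpha,\beta}$ with $A_{\alpha+1,\beta+1}$. So $A$ acts on $\phi_\xi$ by applying $A_{\alpha+1,\beta+1}$ to $\varphi$.

Since $\int u^{p-1}\phi_\xi\,dV=0$, minimality of $u$ gives $\E(\phi_\xi)\ge(p-1)S\int u^{p-2}\phi_\xi^2\,dV$. Sum over an orthonormal basis of $T_o\X$, and take $\varphi=t^{\sigma+3/2}\psi$ with $\psi\in C_c^\infty((0,1])$. Using \eqref{diag} and $u^{p-2}=t^kv^{p-2}$, we obtain
\begin{equation}\label{stab}
(p-1)S\int v^{p-2}\psi^2d\mu_{\alpha+1,b+1}\le\mathcal F_{\alpha+1,\beta+1,b}(\sqrt t\,\psi)\le\mathcal F_{\alpha+1,\beta,b}(\sqrt t\,\psi).
\end{equation}
The second inequality holds because $G_k(y,\beta+1)\le G_k(y,\beta)$ when all $y+n_j>\beta+1$. Here $y+n_j\ge\alpha+2$.

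Next let $w=t^{\sigma+1}\psi$. Two more applications of \eqref{diag} give
\[
\mathcal F_{\alpha+1,\beta,b+1}(\psi)-\mathcal F_{\alpha+1,\beta,b}(\sqrt t\,\psi)=\int w\,(P_{k,b+1}-P_{k,b})(A_{\alpha+1,\beta})w\,dV_{\alpha+1,\beta}.
\]
All $b+n_j$ are nonnegative, so $P_{k,b+1}-P_{k,b}\ge1$ on $[0,\infty)$. The right side is therefore at least $\int t^{-k}\psi^2d\mu_{\alpha+1,b+1}$. Combining this with \eqref{stab}, we find
\[
\int\big(1+(p-1)Sv^{p-2}\big)\psi^2\,d\mu_{\alpha+1,b+1}\le\mathcal F_{\alpha+1,\beta,b+1}(\psi).
\]
By density this holds for $\psi=v'$. Comparison with \eqref{null} shows that $v'=0$.

\smallskip
\emph{Step 3: all extremals.} Let $u$ be any extremal. Then $f=|u|^{p-2}u$ maximizes the dual problem in the proof of Lemma \ref{rad}. So $f$ has one sign, say $f\ge0$. Moreover $f^*$ is a maximizer, and \eqref{heat} is an equality for almost every $\tau$. Applying Step 2 to $T^{-1}f^*$ gives
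\[
f^*=F(r):=C\cosh^{-d-k}r\in H^1(\X).
\]
Letting $\tau\to0$ in \eqref{heat}, we get $f\in H^1(\X)$ and $\|\nabla f\|_2=\|\nabla f^*\|_2$.

By the coarea formula, equality then holds on almost every level, both in Theorem \ref{B} and in the Cauchy--Schwarz inequality. Thus, for almost every $s$, the set $\{f>F(s)\}$ is a ball of radius $s$, and $|\nabla f|=|F'(s)|$ on its boundary. It follows that $F^{-1}\circ f$ is $1$-Lipschitz. For $s<s'$, the ball of radius $s'$ therefore contains the $(s'-s)$-neighbourhood of the ball of radius $s$. So the balls are concentric, and $f$ is a translate of $f^*$. \qed

\section{Appendix: Proof of Theorem \ref{B}}

No novelty is claimed here. As in \cite{K}, we centre a minimizer at its median and take the trace of the second variation. We use angular deformations in place of the radial ones of \cite{K}, which shortens the computation.

Since $\X$ is homogeneous, perimeter minimizers exist for every volume, and they are bounded \cite[Chapter 4]{R}. Let $\Omega$ be one. Choose $o$ to minimize $\int_\Omega\operatorname{dist}(o,\cdot)\,dV$. Then $\int_\Omega\omega\,dV=0$.

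Let $\mathbb S$ be the unit sphere of $T_o\X$. Under the stabilizer of $\omega$, the space $T_\omega\mathbb S$ splits into irreducible parts $\mathfrak h$ and $\mathfrak v$, of dimensions $2(\alpha-\beta)$ and $2\beta+1$. The metric of $\X$ is
\[
dr^2+\sinh^2r\,|\cdot|_{\mathfrak h}^2+\sinh^2r\cosh^2r\,|\cdot|^2_{\mathfrak v}.
\]
For $\xi\in T_o\X$, the transvection $g_\xi$ acts on $\mathbb S\cong\partial\X$ as a conformal contact map. Thus the pullback of the round metric at $\omega$ has the form
\[
|e^\ell X+CY|^2+e^{4\ell}|Y|^2,\qquad X\in\mathfrak h,\ Y\in\mathfrak v,
\]
with $\ell=\ell(\xi)\in\R$ and $C=C(\xi):\mathfrak v\to\mathfrak h$. We need three facts. All derivatives are taken in $\xi$ at $0$.
\begin{enumerate}
\item The Jacobian $e^{2\rho\ell}$ is the Poisson kernel. Hence $\ell(s\omega)=-s$, $\nabla\ell=-\omega$ and $\Delta\ell=-2\rho$.
\item If $\xi\in\R\omega\oplus\mathfrak v$, then $g_\xi$ preserves the quaternionic or octonionic line through $\omega$, so $C(\xi)=0$. If $\xi\in\mathfrak h$, then $|(\partial_\xi C)Y|=|\xi||Y|$. To see this, note that unit vectors $\omega,Y,\xi$ are tangent to a totally geodesic $H^2_{\mathbb C}$. On its boundary, $g_{s\xi}(0,e^{i\vartheta})=(\tanh s,\,e^{i\vartheta}/\cosh s)$.
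\item By (2) and Schur's lemma, $\Delta C=0$ and $\sum_i(\partial_iC)(\partial_iC)^T=(2\beta+1)\,\mathrm{Id}_{\mathfrak h}$.
\end{enumerate}

The map $\Phi_\xi(r,\omega)=(r,g_\xi\omega)$ is locally bi-Lipschitz, and smooth away from $o$. Let $\mathsf V(\xi)$ and $\mathsf P(\xi)$ be the volume and perimeter of $\Phi_\xi\Omega$. By (1) and the choice of $o$, we have $\nabla\mathsf V=0$ and $\Delta\mathsf V=0$. Add one parameter by composing with the flow of a smooth vector field, supported away from $o$, that changes $|\Omega|$ to first order. The second order Lagrange condition then says that $\mathsf P-h\mathsf V$ has nonnegative Hessian in $\xi$, for some $h\in\R$. So $\Delta\mathsf P\ge0$.

Let $(\nu_r,\nu_{\mathfrak h},\nu_{\mathfrak v})$ be the unit normal of the reduced boundary. The area formula gives $\mathsf P=\int_{\partial^*\Omega}\mathcal J$, where
\[
\mathcal J=e^{2\rho\ell}\Big(\nu_r^2+e^{-2\ell}|\nu_{\mathfrak h}|^2+e^{-4\ell}\Big|\nu_{\mathfrak v}-\frac{C^T\nu_{\mathfrak h}}{e^\ell\cosh r}\Big|^2\Big)^{1/2}.
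\]
Let $F(\ell)$ be this expression with $C=0$, and put $\vartheta=|\nu_{\mathfrak h}|^2+2|\nu_{\mathfrak v}|^2$. Computing in an orthonormal basis that contains $\omega$, and using (1)--(3), we get
\begin{align*}
\Delta\mathcal J&\le F''(0)-2\rho F'(0)+(2\beta+1)|\nu_{\mathfrak h}|^2\\
&=-2\rho\vartheta-\vartheta^2+(2\beta+3)|\nu_{\mathfrak h}|^2+8|\nu_{\mathfrak v}|^2\\
&\le-(2\alpha-1)|\nu_{\mathfrak h}|^2-(4\rho-8)|\nu_{\mathfrak v}|^2 .
\end{align*}
Since $\Delta\mathsf P\ge0$, the normal is radial almost everywhere. So $\Omega$ is invariant under the isotropy group of $o$, and its perimeter is at least the area of its outermost sphere. The area of a sphere increases with its radius, so minimality forces $\Omega$ to be a ball. \qed

\begin{thebibliography}{99}
\bibitem{BFL} R. Benguria, R. Frank, M. Loss, \emph{The sharp constant in the Hardy--Sobolev--Maz'ya inequality in the three dimensional upper half-space}, Math. Res. Lett. 15 (2008).
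\bibitem{BP} M. Bhowmik, S. Pusti, \emph{An extension problem and Hardy's inequality for the fractional Laplace--Beltrami operator on Riemannian symmetric spaces of noncompact type}, J. Funct. Anal. 282 (2022); arXiv:2101.08460, Theorem 1.11.
\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983).
\bibitem{CLZ} M. Christ, H. Liu, A. Zhang, \emph{Sharp Hardy--Littlewood--Sobolev inequalities on quaternionic Heisenberg groups}, Nonlinear Anal. 130 (2016).
\bibitem{FLY} J. Flynn, G. Lu, Q. Yang, \emph{Sharp Hardy--Sobolev--Maz'ya, Adams and Hardy--Adams inequalities on quaternionic hyperbolic spaces and on the Cayley hyperbolic plane}, Rev. Mat. Iberoam. 40 (2024); arXiv:2106.06055, Theorems 1.1, 1.3 and 1.4.
\bibitem{FL} R. Frank, E. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. 176 (2012).
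\bibitem{K} D. Kalaj, \emph{The Gromov--Ros conjecture for rank-one symmetric spaces of noncompact type}, arXiv:2607.20055.
\bibitem{Ko} T. Koornwinder, \emph{Special orthogonal polynomial systems mapped onto each other by the Fourier--Jacobi transform}, Lecture Notes in Math. 1171, Springer, 1985.
\bibitem{Li} J. Li, \emph{Critical Geller equations on complex hyperbolic space: sharp stability, ground-state symmetry, and global compactness}, arXiv:2608.07240.
\bibitem{Lieb} E. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983).
\bibitem{LT} G. Lu, C. Tao, \emph{Existence and symmetry of extremals for the high order Hardy--Sobolev--Maz'ya inequalities}, arXiv:2602.05203.
\bibitem{LY1} G. Lu, Q. Yang, \emph{Paneitz operators on hyperbolic spaces and high order Hardy--Sobolev--Maz'ya inequalities on half spaces}, Amer. J. Math. 141 (2019).
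\bibitem{LY2} G. Lu, Q. Yang, \emph{Green's functions of Paneitz and GJMS operators on hyperbolic spaces and sharp Hardy--Sobolev--Maz'ya inequalities on half spaces}, Adv. Math. 398 (2022).
\bibitem{LY3} G. Lu, Q. Yang, \emph{Sharp Hardy--Sobolev--Maz'ya, Adams and Hardy--Adams inequalities on the Siegel domains and complex hyperbolic spaces}, Adv. Math. 405 (2022).
\bibitem{MV} M. Muratori, B. Volzone, \emph{Concentration comparison for nonlinear diffusion on model manifolds and P\'olya--Szeg\H o inequality}, arXiv:2507.19279.
\bibitem{R} M. Ritor\'e, \emph{Isoperimetric Inequalities in Riemannian Manifolds}, Birkh\"auser, 2023.
\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa (4) 3 (1976).
\bibitem{TT} A. Tertikas, K. Tintarev, \emph{On existence of minimizers for the Hardy--Sobolev--Maz'ya inequality}, Ann. Mat. Pura Appl. 186 (2007).
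\end{thebibliography}

\end{document}
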